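\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\di}{\Diamond}
\newcommand*{\bo}{\square}
\newcommand*{\Acl}{\mathbb{A}}
\newcommand*{\Bcl}{\mathbb{B}}
\newcommand*{\NN}{\mathbb{N}}
\newcommand*{\HF}{\mathcal{H}}
\newcommand*{\ML}{\mathrm{ML}}
\newcommand*{\FO}{\mathrm{FO}}
\newcommand*{\Lmu}{\mathrm{L}_\mu}
\newcommand*{\tower}{\mathrm{twr}}
\newcommand*{\s}{\mathrm{s}}
\newcommand*{\ms}{\mathrm{ms}}
\newcommand*{\cs}{\mathrm{cs}}
\newcommand*{\tp}{\mathrm{tp}}
\newcommand*{\Out}{\mathrm{Out}}
\renewcommand*{\phi}{\varphi}
\renewcommand*{\theta}{\vartheta}

\title{A Counting Proof of the Succinctness of\\ First-order Logic over Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

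\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hella and Vilander that bisimulation invariant first-order logic $\FO$ is nonelementarily more succinct than basic modal logic $\ML$. Their formula size game and their analysis of chromatic numbers are replaced by one application of the pigeonhole principle to the outermost boxes of a formula. We treat the same property and obtain the full lower bound $\tower(n-1)$, against a first-order formula of size $6n+4$.
\end{abstract}

\section{Introduction}

A translation between two logics of equal expressive power may have to make formulas much longer. Exponential gaps of this kind are known, for instance, between two-variable logic and unary temporal logic \cite{EVW}, and between public announcement logic and epistemic logic \cite{Lutz}. Lower bounds on formula size are often proved with the game of Adler and Immerman \cite{AI}, or with the extended syntax trees of Grohe and Schweikardt \cite{GS}. Both methods follow two sets of structures through the formula, one operator at a time.

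Hella and Vilander \cite{HV16} introduced a new game of this type and used it to compare first-order logic $\FO$ with basic modal logic $\ML$. They proved that the property
\begin{center}
\emph{all successors of the current point are $n$-bisimilar to each other}
\end{center}
has an $\FO$-definition of size $O(2^n)$ and is definable in $\ML$, but only by formulas of size at least $\tower(n-1)$, the exponential tower of height $n-1$. Their proof first shows that the game characterizes formula size. It then attaches a graph to the positions of the game, estimates how the chromatic number changes when the vertices or the edges are split, and builds a winning strategy by induction. The journal version \cite{HV19} makes the first-order formula linear in $n$ and, with a second game, extends the lower bound to the modal $\mu$-calculus. We know of no earlier proof of the theorem that avoids games.

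In this paper we show that there is no need to follow the formula beyond its first layer of modal operators. Suppose that $\theta$ defines the property, and let $\bo\psi_1,\dots,\bo\psi_r$ be its outermost boxes. A point with a single successor $a$ satisfies $\theta$. If $b$ agrees with $a$ on $\psi_1,\dots,\psi_r$, then $\theta$ stays true when $b$ is added as a second successor, so $b$ is $n$-bisimilar to $a$. Since there are $\tower(n)$ classes of $n$-bisimilarity, $2^r\ge\tower(n)$, that is, $r\ge\tower(n-1)$.

This is the whole argument for the lower bound. We write it out in Sections~\ref{sec-outer} and~\ref{sec-main}, in a form that also bounds the number of binary connectives, as the proof in \cite{HV16} does. We give both defining formulas explicitly, so van Benthem's characterization theorem is not needed either. The last subsection, on which the main theorem does not depend, derives the bound of \cite{HV19} for the $\mu$-calculus from the same count.

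The property, the use of the cumulative hierarchy, and the test points with one and two successors are all taken from \cite{HV16}. Classifying points by the subformulas they satisfy is the idea behind filtration \cite{BRV}, and the count resembles the fooling set argument for equality in communication complexity. Related counting arguments give nonelementary lower bounds for Feferman--Vaught decompositions in the work of Dawar, Grohe, Kreutzer and Schweikardt \cite{DGKS} and of G\"oller, Jung and Lohrey \cite{GJL}. Berkholz, Kuske and Schwarz \cite{BKS} argue directly on modal subformulas, without games, to prove that eliminating bi-implication has exponential cost. Our contribution is the observation that such a direct count suffices for the theorem of Hella and Vilander.

\section{Preliminaries}

We recall the two logics and the size measures of \cite{HV16}. Background on modal logic can be found in \cite{BRV}.

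\subsection*{Basic modal logic and first-order logic}

As in \cite{HV16}, the gap is proved without proposition symbols. A \emph{frame} is a pair $(W,R)$ with $R\subseteq W\times W$, and $R(w)$ is the set of successors of $w\in W$. A \emph{pointed frame} is a frame with a distinguished point. We refer to a pointed frame just by its point.

The formulas of $\ML$ are taken in negation normal form:
\[
\phi ::= \top \mid \bot \mid (\phi\land\phi) \mid (\phi\lor\phi) \mid \di\phi \mid \bo\phi .
\]
We have $w\vDash\di\phi$ if $\phi$ holds at some point of $R(w)$, and $w\vDash\bo\phi$ if $\phi$ holds at all of them. First-order formulas have the vocabulary $\{R\}$. A formula $\phi(x)\in\FO$ is evaluated in a pointed frame by assigning the distinguished point to $x$.

We use the standard recursive description of $n$-bisimilarity.

\begin{definition}
The equivalence relations $\sim_n$ of \emph{$n$-bisimilarity} between pointed frames are defined as follows. The relation $w\sim_0 w'$ always holds, and $w\sim_{n+1}w'$ holds if every successor of either point is $n$-bisimilar to some successor of the other.
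\end{definition}

\subsection*{Formula size}

\begin{definition}
For $\phi\in\ML$, let $\ms(\phi)$ be the number of occurrences of $\di$ and $\bo$ in $\phi$, and let $\cs(\phi)$ be the number of occurrences of $\land$ and $\lor$. The \emph{size} of $\phi$ is $\s(\phi)=\ms(\phi)+\cs(\phi)$. For $\phi\in\FO$, the size $\s(\phi)$ is the number of occurrences of quantifiers and binary connectives, where $\alpha\to\beta$ abbreviates $\neg\alpha\lor\beta$.
\end{definition}

The tower function is given by $\tower(0)=1$ and $\tower(n+1)=2^{\tower(n)}$.

\subsection*{Separating classes by formulas}

A formula of either logic \emph{separates} the classes $\Acl$ and $\Bcl$ of pointed frames if it is true in every member of $\Acl$ and false in every member of $\Bcl$.

\section{The outermost boxes of a formula}\label{sec-outer}

We collect the formulas $\psi$ such that $\bo\psi$ occurs in $\phi$ outside the scope of all other modal operators.

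\begin{definition}\label{def-out}
For $\phi\in\ML$, the set $\Out(\phi)$ is given by the following clauses:
\begin{enumerate}[(1)]
\item $\Out(\top)=\Out(\bot)=\Out(\di\psi)=\emptyset$,
\item $\Out(\bo\psi)=\{\psi\}$,
\item $\Out(\psi\land\chi)=\Out(\psi\lor\chi)=\Out(\psi)\cup\Out(\chi)$.
\end{enumerate}
\end{definition}

Each member of $\Out(\phi)$ has its own box, and joining $r$ formulas takes at least $r-1$ binary connectives. Hence
\begin{equation}\label{eq-size}
\ms(\phi)\ge|\Out(\phi)| \qquad\text{and}\qquad \cs(\phi)\ge|\Out(\phi)|-1 .
\end{equation}

Our only tool is the fact that a new successor can falsify a formula only by falsifying one of its outermost boxes.

\begin{lemma}\label{lem-add}
Let $w,w',a,b$ be points of a frame with $R(w)=\{a\}$ and $R(w')=\{a,b\}$, and let $\phi\in\ML$. Assume that every formula of $\Out(\phi)$ that holds at $a$ also holds at $b$. Then $w\vDash\phi$ implies $w'\vDash\phi$.
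\end{lemma}

\begin{proof}
The formula $\phi$ is built with $\land$ and $\lor$ from constants, formulas $\di\psi$, and formulas $\bo\psi$ with $\psi\in\Out(\phi)$. As $\land$ and $\lor$ are monotone, it is enough to prove the implication for these. For constants it is trivial. If $w\vDash\di\psi$, then $a\vDash\psi$, so $w'\vDash\di\psi$. If $w\vDash\bo\psi$ with $\psi\in\Out(\phi)$, then $a\vDash\psi$, hence $b\vDash\psi$, and so $w'\vDash\bo\psi$.
\end{proof}

\section{Succinctness of FO over ML}\label{sec-main}

We first define the property in $\FO$, then describe the classes of $n$-bisimilarity, and finally count.

\subsection{A property of pointed frames}

Let $\Acl_n$ be the class of pointed frames $w$ such that $u\sim_n v$ for all $u,v\in R(w)$, and let $\Bcl_n$ consist of all other pointed frames.

It is known that $\Acl_n$ has a first-order definition of linear size \cite{HV19}. As with the formulas that compare trees in \cite{DGKS}, the point is to make only one recursive call.

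\begin{lemma}\label{lem-fo}
For every $n\in\NN$, the classes $\Acl_n$ and $\Bcl_n$ are separated by a formula $\phi_n(x)\in\FO$ of size $6n+4$.
\end{lemma}

\begin{proof}
Renaming bound variables where necessary, let
\begin{align*}
\psi_0(x,y) &:= (x=x),\\
\psi_{n+1}(x,y) &:= \forall s\,\exists t\,\bigl(\psi_n(s,t)\land(R(x,s)\to R(y,t))\land(R(y,s)\to R(x,t))\bigr).
\end{align*}
We show by induction that $\psi_n$ defines $\sim_n$ in every frame. This is clear for $n=0$. Assume it for $n$, and consider $\psi_{n+1}$. If $s$ is a successor of both or of neither of $x$ and $y$, then $t=s$ is a witness. If $s$ is a successor of exactly one of them, then the witnesses are the successors of the other that are $n$-bisimilar to $s$. Since a common successor is $n$-bisimilar to itself, $\psi_{n+1}$ defines $\sim_{n+1}$. Therefore
\[
\phi_n(x):=\forall y\,\forall z\,\bigl((R(x,y)\land R(x,z))\to\psi_n(y,z)\bigr)
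\]
separates $\Acl_n$ and $\Bcl_n$. The sizes are $\s(\psi_n)=6n$ and $\s(\phi_n)=6n+4$.
\end{proof}

\subsection{Hereditarily finite sets as pointed frames}

Let $V_0=\emptyset$ and $V_{n+1}=\mathcal{P}(V_n)$, so that $|V_{n+1}|=\tower(n)$. Let $\HF$ be the frame on $\bigcup_{n} V_n$ in which the successors of a set are its elements.

The sets in $V_{n+1}$ are the usual names for the classes of $\sim_n$. Define the \emph{$n$-type} $\tp_n(w)\in V_{n+1}$ of a pointed frame $w$ by
\[
\tp_0(w)=\emptyset,\qquad \tp_{n+1}(w)=\{\tp_n(v)\mid v\in R(w)\}.
\]

\begin{lemma}\label{lem-types}
The following hold for every $n\in\NN$.
\begin{enumerate}[(i)]
\item $w\sim_n w'$ if and only if $\tp_n(w)=\tp_n(w')$.
\item In the frame $\HF$, we have $\tp_n(a)=a$ for all $a\in V_{n+1}$.
\item For each $a\in V_{n+1}$, some formula $\chi^n_a\in\ML$ holds exactly at the points of $n$-type $a$.
\end{enumerate}
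\end{lemma}

\begin{proof}
We use induction on $n$. As $V_1=\{\emptyset\}$, the case $n=0$ is immediate, with $\chi^0_\emptyset=\top$. Assume the claims for $n$, and let $a\in V_{n+2}$, that is, $a\subseteq V_{n+1}$.

(i) The relation $w\sim_{n+1}w'$ says that the same $n$-types occur in $R(w)$ and in $R(w')$.

(ii) We have $\tp_{n+1}(a)=\{\tp_n(b)\mid b\in a\}=a$.

(iii) Take $\chi^{n+1}_a=\bigl(\bigwedge_{b\in a}\di\chi^n_b\bigr)\land\bo\bigvee_{b\in a}\chi^n_b$, where an empty conjunction is $\top$ and an empty disjunction is $\bot$.
\end{proof}

\begin{corollary}\label{cor-ml}
The formula $\phi_n$ is equivalent to an $\ML$-formula. In particular, it is bisimulation invariant.
\end{corollary}

\begin{proof}
By (i), a point is in $\Acl_n$ if and only if all its successors have the same $n$-type. By (iii), this is expressed by $\bigvee_{a\in V_{n+1}}\bo\chi^n_a$.
\end{proof}

\subsection{Counting the outermost boxes}

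\begin{theorem}\label{thm-main}
Let $n\ge1$. If $\theta\in\ML$ separates $\Acl_n$ and $\Bcl_n$, then $|\Out(\theta)|>\tower(n-1)$. Consequently,
\[
\ms(\theta)>\tower(n-1),\qquad \cs(\theta)\ge\tower(n-1),\qquad \s(\theta)>2\,\tower(n-1).
\]
\end{theorem}

\begin{proof}
We work in the frame $\HF$. For $a\in V_{n+1}$, let
\[
T(a)=\{\psi\in\Out(\theta)\mid a\vDash\psi\}.
\]
Let $a,b\in V_{n+1}$ be distinct. By Lemma~\ref{lem-types}(i) and (ii), $a\not\sim_n b$. Thus $\theta$ is true at the point $\{a\}$ and false at the point $\{a,b\}$, and Lemma~\ref{lem-add} gives $T(a)\not\subseteq T(b)$.

It follows that the $\tower(n)$ sets $T(a)$ are distinct subsets of $\Out(\theta)$ and, since there are at least two of them, that none is empty. Hence
\[
2^{|\Out(\theta)|}>\tower(n)=2^{\tower(n-1)} .
\]
This proves the first claim, and the others follow from \eqref{eq-size}.
\end{proof}

Since $\Out(\theta)$ is a set of distinct subformulas, the bound $\tower(n-1)$ also holds when repeated subformulas are counted only once.

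By Lemma~\ref{lem-fo} and Corollary~\ref{cor-ml}, $\phi_n$ is a bisimulation invariant formula of size $6n+4$ that has a modal equivalent. By Theorem~\ref{thm-main}, every such equivalent has size greater than $\tower(n-1)$. No elementary function of $6n+4$ bounds $\tower(n-1)$, so the proof of the succinctness theorem is complete.

\begin{corollary}[Hella and Vilander \cite{HV16}]
Every translation of bisimulation invariant $\FO$ into $\ML$ increases formula size nonelementarily.
\end{corollary}

\subsection{Adding fixed points}

The modal $\mu$-calculus $\Lmu$ extends the grammar of $\ML$ by variables $X$ and by formulas $\mu X.\phi$ and $\nu X.\phi$, which denote least and greatest fixed points. Our argument never looks inside a modal operator, so it applies to $\Lmu$ once the fixed points have been moved under the modal operators. This is done by the familiar unfolding that makes formulas guarded (cf.\ \cite{Kozen}), and it yields the lower bound of \cite{HV19} for $\Lmu$.

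\begin{corollary}
Let $n\ge1$. Every $\Lmu$-sentence that separates $\Acl_n$ and $\Bcl_n$ has more than $\tower(n-1)$ occurrences of $\bo$.
\end{corollary}

\begin{proof}
Call a formula \emph{flat} if it is built with $\land$ and $\lor$ from constants, variables, and formulas $\di\psi$ and $\bo\psi$ with $\psi\in\Lmu$. Definition~\ref{def-out}, Lemma~\ref{lem-add} and the proof of the first claim of Theorem~\ref{thm-main} apply word for word to flat sentences. It therefore suffices to find for each $\phi\in\Lmu$ an equivalent flat formula $\phi^*$ that has no new free variables and the same number of occurrences of $\bo$ outside the scope of other modal operators.

We proceed by induction. Constants, variables and formulas starting with a modal operator are left unchanged, and $*$ commutes with $\land$ and $\lor$. For $\delta=\mu X.\phi$, we obtain $\delta^*$ from $\phi^*$ by replacing each free occurrence of $X$ by $\delta$ if it lies under a modal operator, and by $\bot$ otherwise, avoiding capture of variables. Only the equivalence of $\delta$ and $\delta^*$ needs proof.

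Fix a frame and values for the other variables. Let $\Gamma$ be the monotone operator that $\phi^*$ defines in the variable $X$, let $L$ be its least fixed point, and let $D$ be the set defined by $\delta^*$. By monotonicity, $D\subseteq\Gamma(L)=L$. Suppose that $w\in L\setminus D$. When $X$ has the value $L\setminus\{w\}$, it is false at $w$, and each modal component of $\phi^*$ defines a subset of what it defines for the value $L$. Hence $w\notin D$ gives $w\notin\Gamma(L\setminus\{w\})$. Then $\Gamma(L\setminus\{w\})\subseteq L\setminus\{w\}$, which is impossible because $L$ is the least set $S$ with $\Gamma(S)\subseteq S$. Thus $D=L$. The case $\delta=\nu X.\phi$ is dual, with $\top$ in place of $\bot$.
\end{proof}

\end{document}
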